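\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Short Proofs of the Stretch--Hopbound Tradeoff for Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em $(\alpha,\beta)$-hopset} for a graph is a set of shortcut edges with which every distance is approximated, within a factor of $\alpha$, by a path of at most $\beta$ edges. Neiman and Shabat \cite{NS22} proved that on some $n$-vertex graphs, every such hopset of size $O(n^{1+1/k})$ has $\beta\ge\lfloor\frac{k-2}{\alpha+1}\rfloor$. Their proof double counts paths in Ramanujan graphs.

We give a short, elementary and self-contained proof of the slightly stronger bound $\beta\ge\lfloor\frac{k}{\alpha+1}\rfloor$. It rests on one observation: in a graph of high girth, the edges that lie under no short hopset edge form a forest. No paths are counted, and a greedily built graph suffices.

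We also shorten the analysis of the unified hopset construction of \cite{NS22}, replacing its two hopbound analyses by one that implies both.
\end{abstract}

\section{Introduction}

Hopsets, introduced by Cohen \cite{C00}, are a basic tool for computing approximate shortest paths in parallel, distributed and dynamic settings. Let $G=(V,E)$ be an undirected $n$-vertex graph with non-negative edge weights and distance function $d$. Let $H$ be a set of additional edges, where each $(x,y)\in H$ has weight $d(x,y)$. For a real $\alpha$ and an integer $\beta\ge0$, the set $H$ is an {\em $(\alpha,\beta)$-hopset} if all $u,v\in V$ satisfy
\[d^{(\beta)}_{G\cup H}(u,v)\le\alpha\cdot d(u,v)~,\]
where $d^{(\beta)}$ is the least weight of a path with at most $\beta$ edges. We call $\alpha$ the {\em stretch}, $\beta$ the {\em hopbound} and $|H|$ the {\em size}. The question is which pairs $(\alpha,\beta)$ are possible at size roughly $n^{1+1/k}$.

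\paragraph{Upper Bounds.} The hierarchies of Thorup and Zwick \cite{TZ01,TZ06} give stretch $2k-1$ with two hops, and stretch $1+\epsilon$ with $O(\frac{\log k}{\epsilon})^{\log k}$ hops \cite{HP19,EN19}. The range in between was studied in \cite{EGN19,BP20}. In particular, \cite{BP20} built $(O(k^\epsilon),O_\epsilon(k^{1-\epsilon}))$-hopsets and asked whether this tradeoff is optimal. Neiman and Shabat \cite{NS22} obtained all of these regimes from one construction. Better stretch for three, four and five hops was recently found in \cite{CLKR26}.

\paragraph{Lower Bounds.} The lower bound of \cite{ABP18} concerns stretch close to $1$. For general stretch, the main theorem of \cite{NS22} (Theorem~2 there\footnote{All theorem and lemma numbers of \cite{NS22} refer to its full version.}) answers the question of \cite{BP20}: size $O(n^{1+1/k})$ forces $\beta\ge\lfloor\frac{k-2}{\alpha+1}\rfloor$. The proof takes the regular high-girth graphs of Lubotzky, Phillips and Sarnak \cite{LPS88}, counts their paths of a fixed length, charges each path to a hopset edge, and bounds the number of paths charged to one edge. Kadria and Roditty \cite{KR26} recently refined this charging scheme. Their bounds are stronger and hold on sparse graphs, and we do not recover them. They rely on girth conjectures or, with a weaker exponent, on explicit regular graphs of high girth.

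\subsection{Our Results}

Our main result is a simpler proof of the lower bound of \cite{NS22} (Theorem~\ref{thm:lower}). It consists of two short lemmas and uses no outside result. The statement also improves slightly: $k-2$ becomes $k$, and ``infinitely many $n$'' becomes ``all large $n$''.

Independently, we reprove the general upper bound of \cite{NS22} with a smaller hopbound (Theorem~\ref{thm:upper}). Their Theorem~6, which gives the matching $(O(k^\epsilon),O_\epsilon(k^{1-\epsilon}))$-hopsets and had an analysis of its own, then follows by substituting parameters. Table~\ref{table:results} compares the statements. We do not revisit their half-bunch spanners, or their lower bound for this particular construction.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
 & \cite{NS22} & This paper\\ \hline
Lower bound on $\beta$ at size $O(n^{1+1/k})$ & $\lfloor\frac{k-2}{\alpha+1}\rfloor$ & $\lfloor\frac{k}{\alpha+1}\rfloor$\\ \hline
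Hopbound of the unified hopset at stretch $2t+3$ & $4r_F+3$ & $\frac{8r_F}{t+4}+7$\\ \hline
\end{tabular}
\caption{The two results. The quantity $r_F\ge3$ is defined in Equation~\eqref{eq:r}.}\label{table:results}
\end{table}

\subsection{Our Techniques}

\paragraph{The lower bound.} Mark the edges of $G$ that lie under a short hopset edge. In a graph of high girth, a short path has no short alternative, so a path of unmarked edges must be crossed one edge per hop. This use of girth comes from the classical lower bound for spanners (see \cite{ADDJS93}), and it appears in \cite{NS22,KR26} too. Passing from a hopset to the edges under it is also the idea of the missing spanners of \cite{KP22} and the supporting edge sets of \cite{ES23}.

The new step is that one unmarked path already gives a contradiction, and any unmarked cycle contains such a path. So the unmarked edges form a forest. This replaces both path counts and the charging between them. Regularity was needed only for those counts, so the Ramanujan graphs are not needed either.

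\paragraph{The upper bound.} Here the simplification is more modest. The construction, the three-hop detour and the greedy walk along a shortest path are those of \cite{NS22}. What we change is the sequence of radii in the analysis. We take the recurrence that \cite{NS22} use for unweighted spanners, apply it to weighted hopsets, and start it at $0$, which is the true distance to the bottom level of the hierarchy. Every step of the walk except the last then advances by at least one unit, whatever its level. This removes the score function, the case distinction on the length of a jump, and the second kind of detour that \cite{NS22} need at low levels.

\subsection{Organization}

Section~\ref{sec:lower} contains the entire proof of the lower bound. Section~\ref{sec:construction} recalls the unified construction, and Section~\ref{sec:analysis} analyzes its stretch and hopbound.

\section{Lower Bound for Hopsets}\label{sec:lower}

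Graphs in this section are unweighted. We first need a fairly dense graph with no short cycles. The following standard greedy argument, in the spirit of Erd\H{o}s and Sachs \cite{ES63}, provides one.

\begin{lemma}\label{lem:graph}
For all integers $k\ge2$, $D\ge1$ and $n\ge2D^{k-1}$, there is an $n$-vertex graph with at least $nD/4$ edges and no cycle of length at most $k$.
\end{lemma}

\begin{proof}
Take an edge-maximal graph on $n$ vertices with all degrees at most $D$ and no cycle of length at most $k$. Suppose that some vertex $u$ has degree less than $D$. Every other such vertex is within distance $k-1$ of $u$, since otherwise we could join it to $u$. The number of vertices within this distance of $u$ is at most $\sum_{i=0}^{k-1}(D-1)^i\le D^{k-1}\le n/2$. So at least $n/2$ vertices have degree $D$.
\end{proof}

The next lemma shows that a good hopset for such a graph is almost as large as the graph itself.

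\begin{lemma}[Forest Lemma]\label{lem:forest}
Let $G=(V,E)$ be an $n$-vertex graph with no cycle of length at most $k$, and let $H$ be an $(\alpha,\beta)$-hopset for $G$ with $(\alpha+1)(\beta+1)\le k$. Then $|E|<n+k|H|$.
\end{lemma}

\begin{proof}
For each edge of $H$ of weight at most $k$, mark the edges of one shortest path in $G$ between its ends. At most $k|H|$ edges are marked, so it suffices to show that the unmarked edges form a forest.

Suppose that they contain a cycle. It has more than $k$ edges, so it contains a path $P$ with exactly $\beta+1$ edges. The ends of $P$ are joined in $G\cup H$ by a path $Q$ with at most $\beta$ edges and weight at most $\alpha(\beta+1)\le k$. Since $P$ has more edges than $Q$, some edge $e$ of $P$ is not in $Q$.

Replace each $H$-edge of $Q$ by its marked path. This gives a walk in $G$ of length at most $\alpha(\beta+1)$, which still avoids $e$ because $e$ is unmarked. This walk and the other $\beta$ edges of $P$ connect the two ends of $e$ in $G-e$. Hence $e$ lies on a cycle of length at most $(\alpha+1)(\beta+1)\le k$, a contradiction.
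\end{proof}

Together, the two lemmas give the main theorem.

\begin{theorem}\label{thm:lower}
Fix an integer $k\ge1$ and a constant $C>0$. For all sufficiently large $n$ there is an $n$-vertex graph $G$ such that, for every $\alpha>0$, every $(\alpha,\beta)$-hopset for $G$ of size at most $Cn^{1+1/k}$ satisfies
\[\beta\ge\left\lfloor\frac{k}{\alpha+1}\right\rfloor~.\]
\end{theorem}

\begin{proof}
For $k=1$ the bound is $0$. For $k\ge2$, let $G$ be the graph of Lemma~\ref{lem:graph} with $D=\lfloor(n/2)^{1/(k-1)}\rfloor$. If $H$ is an $(\alpha,\beta)$-hopset with $\beta<\lfloor\frac{k}{\alpha+1}\rfloor$, then $(\alpha+1)(\beta+1)\le k$, and Lemma~\ref{lem:forest} gives
\[|H|>\frac{n(D-4)}{4k}=\Omega_k\left(n^{1+\frac{1}{k-1}}\right)~.\]
For large $n$, this exceeds $Cn^{1+1/k}$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:forest} assumes nothing about degrees. We may therefore make $G$ connected, by linking its components with bridges.
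\end{remark}

\section{The Unified Construction of Hopsets}\label{sec:construction}

From now on $G$ is weighted. We assume that it is connected, since components can be treated separately. The construction of \cite{NS22} has the following parameters.
\begin{enumerate}
\item Integers $k,F\ge1$.
\item A non-decreasing function $f:\mathbb{N}\to\mathbb{N}$ with $f(i)\ge i$ for all $i\ge0$. We write
\[g(j)=\min\{i\;|\;f(i)\ge j\}~,\qquad W=\max_{i<F}\,(f(i)-i+1)~.\]
Note that $g(j)\le j\le f(g(j))$.
\item Reals $\lambda_0,\dots,\lambda_{F-1}\ge0$, whose partial sums $\sigma_i=\sum_{l<i}\lambda_l$ satisfy $\sigma_F\ge k$, and $\lambda_j\le1+\sigma_{g(j)}$ for all $j<F$.
\end{enumerate}

Set $A_0=V$ and $A_F=\emptyset$. For $j<F-1$, form $A_{j+1}$ by keeping each vertex of $A_j$ independently with probability $\frac12n^{-\lambda_j/k}$. The {\em pivot} $p_j(x)$ is a vertex of $A_j$ nearest to $x$, and the {\em bunch} $B_j(x)$ is $\{y\in A_j\;|\;d(x,y)<d(x,A_{j+1})\}$, where $d(x,\emptyset)=\infty$.

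\begin{definition}
For each level $j<F$ with $A_j\ne\emptyset$, the set $H$ contains an edge from every $x\in V$ to $p_j(x)$, and an edge from every $x\in A_{g(j)}$ to every vertex of $B_j(x)$. Loops are omitted.
\end{definition}

The size is bounded by the usual calculation of \cite{TZ01,NS22}.

\begin{lemma}\label{lem:size}
$\mathbb{E}[|H|]\le Fn+4Wn^{1+1/k}$.
\end{lemma}

\begin{proof}
There are at most $Fn$ pivot edges. Given that $x\in A_{g(j)}$, we claim that $B_j(x)\setminus\{x\}$ has expected size at most $2n^{\lambda_j/k}$. For $j<F-1$, fix $A_0,\dots,A_j$ and scan $A_j$ by increasing distance from $x$. The whole bunch precedes the first vertex kept in $A_{j+1}$, so its size is dominated by a geometric variable of mean $2n^{\lambda_j/k}$. For $j=F-1$, the set is $A_j\setminus\{x\}$. It is independent of the sampling of $x$, and its expected size is at most $n^{1-\sigma_j/k}\le n^{\lambda_j/k}$.

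As $\mathbb{E}[|A_i|]=2^{-i}n^{1-\sigma_i/k}$ for $i<F$, the expected number of bunch edges at level $j$ is at most
\[2^{1-g(j)}\,n^{1+(\lambda_j-\sigma_{g(j)})/k}\le2^{1-g(j)}\,n^{1+1/k}~.\]
Finally, $g(j)=i$ implies $i\le j\le f(i)$, and so $\sum_{j<F}2^{1-g(j)}\le4W$.
\end{proof}

\section{Stretch and Hopbound Analysis}\label{sec:analysis}

Fix an outcome $H$ whose size is at most its expectation, and a real $t>0$. The hopbound in \cite{NS22} is expressed through the increasing sequence
\begin{equation}\label{eq:r}
r_0=1~,\qquad r_{j+1}=\left(1+\tfrac4t\right)r_j+\left(2+\tfrac4t\right)r_{g(j)}~.
\end{equation}
Let $R=1+\frac{2r_F}{t+4}$. The following is a version of their Jumping Lemma in which every vertex has a radius of at least $1$.

\begin{lemma}\label{lem:jump}
Every $x\in V$ has a radius $\Delta(x)\in[1,R]$ such that all $y$ with $d(x,y)\le\Delta(x)$ satisfy
\[d_H^{(3)}(x,y)\le3d(x,y)+t\,\Delta(x)~.\]
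\end{lemma}

\begin{proof}
Define
\[s_0=0~,\qquad\Delta_j=1+\tfrac2t\,(s_j+s_{g(j)})~,\qquad s_{j+1}=s_j+2s_{g(j)}+2\Delta_j~.\]
Thus $s_{j+1}=(1+\frac4t)s_j+(2+\frac4t)s_{g(j)}+2$, and induction gives $s_j=\frac{t}{t+4}(r_j-1)$. For $j<F$ we have $r_j+r_{g(j)}\le r_{j+1}\le r_F$, so $1\le\Delta_j\le R$.

Let $j\ge0$ be the least index with $d(x,A_{j+1})>s_{j+1}$. We have $j<F$ because $A_F=\emptyset$. Set $\Delta(x)=\Delta_j$ and $i=g(j)$. By minimality, and since $d(x,A_0)=s_0$, we have $d(x,A_i)\le s_i$ and $d(x,A_j)\le s_j$.

Suppose that $\ell=d(x,y)\le\Delta_j$, and let $a=p_i(x)$ and $b=p_j(y)$. Then $d(x,a)\le s_i$ and $d(y,b)\le\ell+s_j$. Therefore
\[d(a,b)\le s_i+2\ell+s_j\le s_{j+1}-s_i<d(x,A_{j+1})-d(x,a)\le d(a,A_{j+1})~,\]
which means that $b\in B_j(a)$. As $a\in A_{g(j)}$, the walk $x,a,b,y$ lies in $H$ (after dropping loops). Its weight is at most $3\ell+2(s_i+s_j)\le3\ell+t\Delta_j$.
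\end{proof}

It remains to chain these detours along a shortest path.

\begin{theorem}\label{thm:upper}
For any parameters as in Section~\ref{sec:construction}, every undirected weighted $n$-vertex graph has a hopset with the following properties, for all $t>0$ at once.
\begin{enumerate}
\item Size at most $Fn+4Wn^{1+1/k}$.
\item Stretch $2t+3$.
\item Hopbound at most $\frac{8r_F}{t+4}+7$.
\end{enumerate}
\end{theorem}

\begin{proof}
The size is given by Lemma~\ref{lem:size}, and $H$ does not depend on $t$. Fix $u,v\in V$ and a shortest path $P$ between them. Scaling all weights changes neither pivots nor bunches, so we may assume that $d(u,v)=R$.\footnote{If $d(u,v)=0$, apply Lemma~\ref{lem:jump} with all weights multiplied by $M$. In the original weights it gives $d_H^{(3)}(u,v)\le tR/M$ for every $M>0$, so $d_H^{(3)}(u,v)=0$.}

We walk from $u$ to $v$ in rounds. From the current vertex $x$, use Lemma~\ref{lem:jump} to reach the last vertex $y$ of $P$ with $d(x,y)\le\Delta(x)$. If $y=v$, stop. Otherwise cross the next edge $(y,z)$ of $P$, and start a new round at $z$.

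Each round but the last advances along $P$ by $d(x,z)>\Delta(x)\ge1$. It uses at most $4$ hops, of total weight at most
\[3d(x,y)+t\,\Delta(x)+d(y,z)\le(t+3)\,d(x,z)~.\]
The last round uses at most $3$ hops, of weight at most $3d(x,v)+tR$. So the walk has weight at most $(t+3)R+tR=(2t+3)\,d(u,v)$, and it has at most $4R+3=\frac{8r_F}{t+4}+7$ hops.
\end{proof}

Since $r_F\ge3$, the hopbound is at most $2r_F+7\le4r_F+3$. Thus Theorem~\ref{thm:upper} contains Theorem~3 of \cite{NS22}.

\subsection{Rounding Functions}

Because of the factor $\frac{1}{t+4}$ in the hopbound, Theorem~6 of \cite{NS22} now needs only an estimate of $r_F$ for their choice of $f$.

\begin{corollary}\label{cor:rounding}
For integers $2\le c\le k$, every undirected weighted $n$-vertex graph has a hopset of size $O(cn\log_ck+cn^{1+1/k})$, with stretch $8c+3$ and hopbound $O(k^{1+2/\ln c}/c)$.
\end{corollary}

\begin{proof}
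Take $t=4c$, $f(i)=c\lfloor i/c\rfloor+c-1$ and $\lambda_j=(c+1)^{\lfloor j/c\rfloor}$. Then $W=c$, $g(j)=c\lfloor j/c\rfloor$, and $1+\sigma_{ac+b}=(b+1)(c+1)^a$ for all $a\ge0$ and $0\le b\le c$. In particular, $\lambda_j=1+\sigma_{g(j)}$. For the same range of $a$ and $b$, induction on $b$ in \eqref{eq:r} gives
\[r_{ac+b}\le\left(1+\tfrac1c\right)^b(2b+1)\,r_{ac}\le2e\,(b+1)\,r_{ac}~,\]
and hence $r_{ac+b}\le(2e)^{a+1}(b+1)(c+1)^a$.

Now choose $a=\lfloor\log_{c+1}k\rfloor$, $b=\lfloor k/(c+1)^a\rfloor\in[1,c]$ and $F=ac+b=O(c\log_ck)$. Then $k+1\le(b+1)(c+1)^a\le2k$, so $\sigma_F\ge k$ and
\[r_F\le4ek\,(2e)^a\le4ek\,e^{2a}\le4e\,k^{1+2/\ln c}~.\]
The claim follows from Theorem~\ref{thm:upper}.
\end{proof}

For $0<\epsilon<1$, the choice $c=\lceil k^\epsilon\rceil$ gives stretch $O(k^\epsilon)$ and hopbound $O(e^{2/\epsilon}k^{1-\epsilon})$. By Theorem~\ref{thm:lower}, this hopbound is optimal for the given stretch and size, up to a factor depending only on $\epsilon$.

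\end{document}
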